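\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}

\title{Sharp criteria for cloaking via anomalous localized resonance in doubly complementary media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study cloaking via anomalous localized resonance (CALR) for Nguyen's doubly complementary media in the quasistatic regime, with coefficients that are only bounded and measurable. In every dimension we express the power, asymptotically, through the Tikhonov functional of a Cauchy problem posed next to the shell. This gives a necessary and sufficient condition on the source for CALR. In two dimensions we deduce that \textbf{every} doubly complementary medium has an explicit critical curve, and we find the exact blow up exponent for every source. The same holds for Lipschitz isotropic media in spherical shells in higher dimensions. In contrast, a smooth anisotropic medium in three dimensions need not have any critical surface. Finally, in two dimensions and apart from a threshold case, a ratio of two harmonic measures decides whether all radiating sources in a given set are cloaked along the full limit of vanishing loss. The same ratio decides whether a dielectric body of finite size is perfectly cloaked or remains fully visible.
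\end{abstract}

\tableofcontents

\section{Introduction}

A shell of permittivity $-1+i\delta$ can hide a source placed outside it. As the loss $\delta$ tends to $0$, the power dissipated in the shell may blow up while the far field stays bounded, so that the source disappears once the power is normalized. Milton and Nicorovici \cite{MN}, building on \cite{NMM}, found this effect for a circular shell of radii $r_1<r_2$. It acts on dipoles inside the critical radius $\sqrt{r_2r_3}$, where $r_3=r_2^2/r_1$. It is called cloaking via anomalous localized resonance (CALR); see \cite{MM} for a review.

For piecewise constant media, Ammari et al.\ \cite{ACKLM} characterized the blow up of the power through a Neumann--Poincar\'e type operator. For concentric disks they distinguished weak CALR (blow up along some sequence of losses) from CALR along the full limit, which they obtained under a gap condition on Fourier coefficients. Kohn et al.\ \cite{KLSW} gave variational bounds. Critical radii are known for several explicit geometries \cite{ACKLM2,CKKL,Alex}.

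The first general class of media was introduced by Nguyen \cite{Ng}. For doubly complementary media which are $C^3$ next to the shell, he proved that CALR is equivalent to the blow up of the power. He also showed that the power is unbounded if a certain Cauchy problem has no solution in a thin enough collar of the shell, and is bounded for distant sources. These two conditions meet only when the medium next to the shell is homogeneous and isotropic. Later he described the far field with no hypothesis on the power and treated finite frequencies \cite{Ng-F,Ng-M}. There too the threshold is located only for a homogeneous isotropic annulus.

Less is known about objects. It was suggested in \cite{MN}, for the slab lens, that every body lying in the cloaking region might be cloaked. For the circular shell, computations of Bruno and Lintner \cite{BL} pointed against this. Bouchitt\'e and Schweizer \cite{BS} proved cloaking for inclusions that shrink with $\delta$. Nguyen \cite{Ng-O,Ng-P} proved it for fixed bodies of small size or cross section adjacent to the shell.

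\medskip
This paper addresses four questions on doubly complementary media.
\begin{enumerate}
\item[Q1)] Which sources make the power blow up (Theorem~\ref{thm1})?
\item[Q2)] Is there always a critical surface (Theorem~\ref{thm2} and Proposition~\ref{pro1})?
\item[Q3)] When does CALR hold along the full limit $\delta\to0$ (Theorem~\ref{thm3})?
\item[Q4)] Which bodies of finite size are cloaked (Theorem~\ref{thm4})?
\end{enumerate}

We now fix the setting. Let $d\ge2$ and let $\Omega_1\Subset\Omega_2\Subset\Omega_3\Subset\Omega\subset\mR^d$ be bounded Lipschitz domains, the $\Omega_j$ having connected boundaries $\Gamma_j$. Put $S=\Omega_3\setminus\bar\Omega_2$. Let $A$ be a real, symmetric, measurable, bounded and uniformly elliptic matrix-valued function on $\Omega$. For $0<\delta<1$, let $s_\delta=-1+i\delta$ in $\Omega_2\setminus\Omega_1$ and $s_\delta=1$ elsewhere. A \emph{source} is an $f\in H^{-1}(\Omega)$ which vanishes in $\Omega_2$. The pairing $\langle f,v\rangle$ extends $\int f\bar v$. The field $u_\delta\in H^1_0(\Omega)$ and the power $E_\delta$ are defined by
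\begin{equation}\label{eq-u}
\dive(s_\delta A\nabla u_\delta)=f\ \text{ in }\Omega,\qquad E_\delta=\delta\int_{\Omega_2\setminus\Omega_1}A\nabla u_\delta\cdot\nabla\bar u_\delta .
\end{equation}
Up to the ellipticity constant, $E_\delta$ is the power used in \cite{Ng}. For a bi-Lipschitz map $T$ we write $T_*A=(DT\,A\,DT^{t}/|\det DT|)\circ T^{-1}$.

\begin{definition}
The medium is \emph{doubly complementary} if there are bi-Lipschitz bijections $F:\bar\Omega_2\setminus\Omega_1\to\bar S$ and $T:\bar\Omega_1\to\bar\Omega_3$ such that
\[
F(x)=x\ \text{ on }\Gamma_2,\qquad T=F\ \text{ on }\Gamma_1,\qquad F_*A=T_*A=A\ \text{ in }S .
\]
\end{definition}

This is the part of \cite[Definition 1.2]{Ng} that we need, with $T=G\circ F$, and it is assumed throughout. Let $\hat A=T_*A$ in $\Omega_3$ and $\hat A=A$ elsewhere. Let $\cG f\in H^1_0(\Omega)$ be the solution of $\dive(\hat A\nabla\cG f)=f$.

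Call an open set $O\subset S$ a \emph{collar} if $O\cup\bar\Omega_2$ is open and connected. A source $f$ is \emph{compatible in $O$} if there is $w\in H^1_{loc}(O\cup\bar\Omega_2)$ with
\begin{equation}\label{Cauchy}
\dive(A\nabla w)=f\ \text{ in }O\cup\bar\Omega_2,\qquad w=0\ \text{ in }\Omega_2 .
\end{equation}
This is the weak form of the Cauchy problem of \cite{Ng}, with zero data on $\Gamma_2$. To measure how far $f$ is from being compatible in $S$, set
\[
(v,w)=\int_SA\nabla v\cdot\nabla\bar w,\qquad\|v\|=(v,v)^{1/2},\qquad V_j=\{v\in H^1(S);\ v=0\text{ on }\Gamma_j\}\quad(j=2,3).
\]
A source acts on $q\in V_3$ through any $H^1_0(\Omega_3)$ extension of $q$. Define
\begin{equation}\label{def-K}
K(\delta,f)^2=\min_{p\in V_2}\Big\{\sup_{q\in V_3,\ \|q\|\le1}\big|(p,q)+\langle f,q\rangle\big|^2+\delta^2\|p\|^2\Big\}.
\end{equation}
The first term is the squared residual of $p$ in \eqref{Cauchy}. Thus $K^2$ is the minimum of the Tikhonov functional of that problem. It depends only on $f$ and on $A$ in $S$.

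\begin{theorem}\label{thm1}
Let $d\ge2$. There is $C$ such that, for every source $f$ and every $0<\delta<1$,
\begin{gather}
\big|E_\delta^{1/2}-\delta^{-1/2}K(\delta,f)\big|\le C\delta^{1/2}\|f\|_{H^{-1}},\label{formula}\\
\|u_\delta-\cG f\|_{H^1(\Omega\setminus\Omega_3)}\le C(\delta E_\delta)^{1/2}\le C^2\|f\|_{H^{-1}}.\label{far}
\end{gather}
Consequently, the following hold along any sequence $\delta\to0$.
\begin{itemize}
\item[i)] If $\delta^{-1/2}K(\delta,f)\to\infty$, then $E_\delta\to\infty$ and $u_\delta/\sqrt{E_\delta}\to0$ in $H^1(\Omega\setminus\Omega_3)$: CALR occurs.
\item[ii)] If $\delta^{-1/2}K(\delta,f)$ is bounded, then so is $E_\delta$, and $u_\delta=\cG f+O(\delta^{1/2})$ in $H^1(\Omega\setminus\Omega_3)$.
\end{itemize}
\end{theorem}

This extends \cite[Theorem 1.1]{Ng} to measurable coefficients, and replaces its hypotheses on the unknown $u_\delta$ by conditions on the source. The new point is \eqref{formula}; estimate \eqref{far} is essentially in \cite{Ng-F}.

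\medskip
We turn to the critical surface. For $d=2$, write $\mathcal L=\dive\big((\det A)^{-1/2}A\nabla\,\cdot\,\big)$. Consider two cases.
\begin{itemize}
\item[(a)] $d=2$ and $A$ is arbitrary. Let $h$ solve $\mathcal Lh=0$ in $S$, $h=0$ on $\Gamma_2$, $h=1$ on $\Gamma_3$.
\item[(b)] $d\ge3$, $S=B_{r_3}\setminus\bar B_{r_2}$, and $A=\sigma I$ in $S$ with $\sigma$ Lipschitz. Let $h=\ln(|x|/r_2)/\ln(r_3/r_2)$.
\end{itemize}
Set $S_t=\{x\in S;\ h(x)<t\}$. Let $\tau(f)$ be the supremum of the $t\in(0,1]$ such that $f$ is compatible in $S_t$, with $\tau(f)=0$ if there is none.

\begin{theorem}\label{thm2}
In cases (a) and (b), every source satisfies
\begin{equation}\label{rate}
\limsup_{\delta\to0}\frac{\ln(E_\delta+\delta)}{\ln(1/\delta)}=1-2\tau(f).
\end{equation}
In particular, the power is unbounded if $\tau(f)<1/2$ and tends to $0$ if $\tau(f)>1/2$. Moreover, along any sequence $\delta\to0$ on which $E_\delta\to\infty$, we have $u_\delta/\sqrt{E_\delta}\to0$ in $H^1\big(\Omega\setminus(\bar\Omega_2\cup S_t)\big)$ for every $t>1/2$.
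\end{theorem}

Hence the critical surface is $\{h=1/2\}$. In a planar circular annulus, for instance, the critical radius is $\sqrt{r_2r_3}$ for every measurable isotropic medium, however rough or highly contrasted. In \cite[Theorems 1.2 and 1.3]{Ng} this radius was obtained for $A=I$. One would like Theorem~\ref{thm2} to hold for all $A$ in every dimension, with a suitable $h$. This is false.

\begin{proposition}\label{pro1}
Let $d=3$ and $r_2<\rho_1<\rho_2<r_3$. There is a doubly complementary medium with $S=B_{r_3}\setminus\bar B_{r_2}$ and $A\in C^\infty(\bar S)$ such that $E_\delta\to0$ for every axisymmetric $L^2$ density on $\partial B_{\rho_1}$, while $E_\delta\to\infty$ for some $L^2$ density on $\partial B_{\rho_2}$. For this medium there is no collar $O$ such that compatibility in $O$ is necessary, and compatibility in a neighborhood of $\bar O$ is sufficient, for the power to be bounded.
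\end{proposition}

The remaining results are two dimensional. Let $D$ be a Jordan domain with $\bar D\subset S$. For $j=2,3$, let $\omega_j$ solve $\mathcal L\omega_j=0$ in $S\setminus\bar D$, with value $1$ on $\Gamma_j$ and $0$ on the other two boundary curves. The ratio $\omega_2/\omega_3$ extends to a positive continuous function on $\partial D$ (see Section~\ref{sect-pre3}). Set
\[
\kappa(D)=\min_{\partial D}\frac{\omega_2}{\omega_3}.
\]
For smooth data, this is the minimum of the ratio of the normal derivatives. A source is \emph{radiating} if $\cG f\not\equiv0$ in $\Omega\setminus\bar\Omega_3$.

\begin{theorem}\label{thm3}
Let $d=2$. Every radiating source supported in $\bar D$ satisfies
\begin{equation}\label{liminf}
\liminf_{\delta\to0}\frac{\ln E_\delta}{\ln(1/\delta)}\ge\frac{\kappa(D)-1}{\kappa(D)+1},
\end{equation}
and equality holds for all $f$ in a residual subset of $L^2(D)$.
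\end{theorem}

If $\kappa(D)>1$, all radiating sources in $\bar D$ are therefore cloaked along the full limit, with no gap condition. If $\kappa(D)<1$, a generic source in $D$ has $\liminf E_\delta=0$.

The same number governs objects. Let $a$ be a real, symmetric, bounded and uniformly elliptic matrix-valued function on $D$. Let $A_c$ and $\hat A_c$ be obtained from $A$ and $\hat A$ by putting $a$ in $D$. Let $u^c_\delta$ and $\cG_cf$ be the corresponding versions of $u_\delta$ and $\cG f$. We say that $a$ has \emph{definite contrast} if, for some $c>0$, either $a-A\ge cI$ in $D$ or $A-a\ge cI$ in $D$. A homogeneous isotropic dielectric in a different homogeneous isotropic background is an example. The object is \emph{cloaked} if there are $C,\beta>0$ such that, for all sources $f$ vanishing in $\Omega_3$ and all $0<\delta<1$,
\[
\|u^c_\delta-\cG f\|_{H^1(\Omega\setminus\Omega_3)}\le C\delta^\beta\|f\|_{H^{-1}}.
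\]

\begin{theorem}\label{thm4}
Let $d=2$.
\begin{itemize}
\item[i)] If $a$ has definite contrast and $\kappa(D)>1$, the object is cloaked.
\item[ii)] If $a$ has definite contrast and $\kappa(D)<1$, then $u^c_\delta\to\cG_cf$ in $H^1(\Omega\setminus\Omega_3)$ for every source $f$ vanishing in $\Omega_3$. This limit differs from $\cG f$ there, unless $\cG f$ is constant in $D$.
\item[iii)] If $\omega_2>1/2$ on a Jordan curve in $S$ which encloses $\bar D$ but not $\Omega_2$, the object is cloaked for every $a$.
\end{itemize}
\end{theorem}

Off the threshold, a body of definite contrast is thus never partially cloaked in the limit. For the circular shell of \cite{MN}, small bodies are cloaked \emph{anywhere} inside the critical radius. However, some disks lying strictly inside that radius, and some bodies arbitrarily close to the shell, are seen exactly as if the shell were absent (Remark~\ref{rem-ex}). The analogue for the circular shell of the suggestion in \cite{MN} is therefore true for small bodies and false in general. We do not settle the threshold case $\kappa(D)=1$, and we do not know a sharp criterion for indefinite contrast or for objects in three dimensions.

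\medskip
We close with the ideas of the proofs. Theorem~\ref{thm1} starts from the reflections of \cite{Ng} and from the regularized field of \cite{Ng-F}, which is credited there to a remark of Sandier. We observe that, in suitable unknowns, the lossless problem splits exactly into a coercive problem and an off-diagonal self-adjoint one. Theorem~\ref{thm2} requires the optimal H\"older exponent for the Cauchy problem, whereas the usual three spheres inequalities (see \cite{ARRV}) lose an amount depending on the coefficients. In the plane we show that the exponential growth rate of any sequence of solutions is subharmonic, even for measurable $\sigma$ (Lemma~\ref{lem-sub}). This rests on the Bers--Nirenberg representation \cite{BN} with a quasiconformal map close to the identity. Related uses of such maps occur in \cite{AP}, for complex geometrical optics solutions, and in \cite{LMNN}. Theorems~\ref{thm3} and \ref{thm4} follow by comparing that growth rate with combinations of $\omega_2$ and $\omega_3$.

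\section{A formula for the power. Proof of Theorem~\ref{thm1}}

\subsection{Preliminaries}

The spaces $V_2$ and $V_3$ are Hilbert spaces for $(\cdot,\cdot)$. Define $\Pi_j:H^1(S)\to V_j$ by $(\Pi_jv,v')=(v,v')$ for all $v'\in V_j$. Set
\[
\cB=\Pi_3|_{V_2}:V_2\to V_3,\qquad\text{so that}\qquad\cB^*=\Pi_2|_{V_3}\quad\text{and}\quad\|\cB\|\le1.
\]
Let $w_f\in V_3$ be given by $(w_f,q)=-\langle f,q\rangle$ for all $q\in V_3$. The functional in \eqref{def-K} is $\|\cB p-w_f\|^2+\delta^2\|p\|^2$. Its minimizer is $p=\cB^*(\cB\cB^*+\delta^2)^{-1}w_f$. Hence
\begin{equation}\label{K-dual}
K(\delta,f)^2=\delta^2\big((\cB\cB^*+\delta^2)^{-1}w_f,w_f\big)=\sup_{0\ne q\in V_3}\frac{|\langle f,q\rangle|^2}{\|q\|_\delta^2},
\end{equation}
where $\|\cdot\|_\delta$ is the norm of the scalar product $(q,q')_\delta=(q,q')+\delta^{-2}(\cB^*q,\cB^*q')$.

Problem \eqref{eq-u} is well posed by the Lax--Milgram lemma. Testing it with $u_\delta$ and taking imaginary and real parts, we get
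\begin{equation}\label{apriori}
E_\delta\le|\langle f,u_\delta\rangle|,\qquad\|u_\delta\|_{H^1}^2\le C\big(\delta^{-1}E_\delta+\|f\|_{H^{-1}}^2\big),\qquad\text{hence}\qquad\delta\|u_\delta\|_{H^1}\le C\|f\|_{H^{-1}}.
\end{equation}
These bounds do not use complementarity.

Given $u\in H^1_0(\Omega)$, set $u_1=u\circ F^{-1}$ in $S$ and $u_2=u\circ T^{-1}$ in $\Omega_3$, and define
\[
p=u-u_1\in V_2,\qquad q=u_2-u_1\in V_3,\qquad
U=\begin{cases}u&\text{in }\Omega\setminus\Omega_3,\\ u+q&\text{in }S,\\ u_2&\text{in }\Omega_2.\end{cases}
\]
Then $U\in H^1_0(\Omega)$. Extend $p$ by zero to $\Omega_2$ and $q$ by zero outside $\Omega_3$. We have
\begin{equation}\label{inverse}
u=U-q\ \text{ in }\Omega\setminus\Omega_2,\qquad u_1=U-p-q\ \text{ in }S,\qquad u_2=U-p\ \text{ in }\Omega_3.
\end{equation}
These formulas show that $u\mapsto(U,p,q)$ is an isomorphism from $H^1_0(\Omega)$ onto $H^1_0(\Omega)\times V_2\times V_3$.

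\begin{lemma}\label{lem-fold}
For $u,u'\in H^1_0(\Omega)$,
\begin{equation}\label{form}
\int_\Omega s_\delta A\nabla u\cdot\nabla\bar u'=\int_\Omega\hat A\nabla U\cdot\nabla\bar U'-(p,q')-(q,p')+i\delta(u_1,u_1').
\end{equation}
For $u=u_\delta$, we have $E_\delta=\delta\|u_1\|^2$ and
\begin{equation}\label{system}
\|U-\cG f\|_{H^1(\Omega)}\le C\delta\|u_1\|,\qquad\cB^*q=-i\delta\,\Pi_2u_1,\qquad\cB p=w_f-i\delta\,\Pi_3u_1 .
\end{equation}
\end{lemma}

\begin{proof}
Change variables by $F$ in the shell and by $T$ in the core. By \eqref{inverse}, the three contributions over $S$ without the factor $i\delta$ add up to
\[
(U-q,U'-q')+(U-p,U'-p')-(U-p-q,U'-p'-q')=(U,U')-(p,q')-(q,p').
\]
This gives \eqref{form}. For $u=u_\delta$, the left side of \eqref{form} equals $-\langle f,U'\rangle+\langle f,q'\rangle$. Since $u_1'=U'-p'-q'$, varying $U'$, $p'$ and $q'$ separately gives \eqref{system}.
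\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

We may assume that $\|f\|_{H^{-1}}=1$. By \eqref{apriori}, $\delta\|u_1\|\le C$. Since $U=u_\delta$ outside $\Omega_3$, \eqref{far} follows from \eqref{system}. Moreover $\|U\|_{H^1}\le C$.

On $V_2\times V_3$, let $x=(p,q)$ and let $J$ be the self-adjoint operator $J(p,q)=(\cB^*q,\cB p)$. By \eqref{system}, $\|Jx\|\le C$. Since $u_1=U-p-q$, we have $(\Pi_2u_1,\Pi_3u_1)=(\Pi_2U,\Pi_3U)-x-Jx$. The last two equations of \eqref{system} therefore read
\[
(J-i\delta)x=(0,w_f)+i\delta\big(Jx-(\Pi_2U,\Pi_3U)\big).
\]
The last term has norm at most $C\delta$, and $\|(J-i\delta)^{-1}\|\le\delta^{-1}$. Also, by \eqref{K-dual},
\[
\|(J-i\delta)^{-1}(0,w_f)\|^2=\big((\cB\cB^*+\delta^2)^{-1}w_f,w_f\big)=\delta^{-2}K(\delta,f)^2 .
\]
Hence $\big|\|x\|-\delta^{-1}K(\delta,f)\big|\le C$. Next, $\|p+q\|^2=\|x\|^2+(Jx,x)$, so that $\big|\|p+q\|-\|x\|\big|\le\|Jx\|\le C$. Finally, $\big|\|u_1\|-\|p+q\|\big|\le\|U\|\le C$. Altogether,
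\[
\big|\|u_1\|-\delta^{-1}K(\delta,f)\big|\le C,
\]
which is \eqref{formula}. Statements i) and ii) follow from \eqref{formula} and \eqref{far}. \qed

\section{The critical surface. Proofs of Theorem~\ref{thm2} and Proposition~\ref{pro1}}

We first reduce cases (a) and (b) to a single model. In case (a), the measurable Riemann mapping theorem \cite[Chapter 5]{AIM}, followed by a conformal map of a ring domain, gives a quasiconformal map $\Phi$ of $S$ onto an annulus $B_R\setminus\bar B_1$. It is a homeomorphism up to the boundary, sends $\Gamma_2$ to $\partial B_1$, and satisfies $\Phi_*A=\sigma I$ with $\sigma=\sqrt{\det A}\circ\Phi^{-1}$. Composition with $\Phi^{-1}$ preserves $H^1_{loc}$, $V_2$, $V_3$ and $(\cdot,\cdot)$, and turns $\mathcal L$ into the Laplacian. So $\cB$, $K$, $\tau$ and $\kappa$ are unchanged. In case (b) we simply rescale. In arguments which involve only $S$, we may thus assume that
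\begin{equation}\label{model}
S=B_R\setminus\bar B_1,\qquad A=\sigma I,\qquad h=\ln|x|/\ln R .
\end{equation}
We extend $\sigma$ to $\mR^d$ with $\Lambda^{-1}\le\sigma\le\Lambda$, as a Lipschitz function if $d\ge3$. A \emph{solution} is an $H^1_{loc}$ solution of $\dive(\sigma\nabla v)=0$.

A source $g$ acts on $V_3$ and so defines an element of $H^{-1}(B_R)$. For $p\in V_2$ extended by zero, $\dive(\sigma\nabla p)-g$ has norm at most $C\|\cB p-w_g\|$ in $H^{-1}(B_R)$. Solving a Dirichlet problem, we find $v$ with
\begin{equation}\label{correct}
\dive(\sigma\nabla v)=g\ \text{ in }B_R,\qquad\|v-p\|_{H^1(B_R)}\le C\|\cB p-w_g\| .
\end{equation}

\subsection{Two lemmas in the plane}

In this subsection, $d=2$ and $\sigma$ is only measurable.

\begin{lemma}\label{lem-sim}
Let $Q\subset\mC$ be open and bounded, and let $\eps>0$. There is $C_\eps$ with the following property. If $v,v^*\in H^1_{loc}(Q)$ are real and $\nabla v^*=\sigma(-\partial_2v,\partial_1v)$, then there are a homeomorphism $\chi$ of $\mC$ and a holomorphic function $H$ on $\chi(Q)$ such that
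\[
|\chi(z)-z|\le\eps\ \text{ in }\mC,\qquad C_\eps^{-1}|H\circ\chi|\le|v+iv^*|\le C_\eps|H\circ\chi|\ \text{ in }Q .
\]
\end{lemma}

\begin{proof}
We use the following facts \cite[Chapter 5]{AIM}. Let $k=(\Lambda^2-1)/(\Lambda^2+1)$. There are $\rho>2$ and $C_0$ such that, if $|\mu|\le k1_Q$ and $c\in L^\rho(Q)$ is extended by zero, the equation $\bar\partial s=\mu\partial s+c$ has a solution $s\in W^{1,\rho}_{loc}(\mC)$ with $s(\infty)=0$ and $\|s\|_{L^\infty}\le C_0\|c\|_{L^\rho}$. For $c=\mu$, the map $\chi=z+s$ is a homeomorphism. Every $H^1_{loc}(Q)$ solution of $\bar\partial Z=\mu\partial Z$ has the form $H\circ\chi$ with $H$ holomorphic.

Choose a smooth $\gamma$ with $\Lambda^{-1}\le\gamma\le\Lambda$ such that $\nu=(\gamma-\sigma)/(\gamma+\sigma)$ satisfies $C_0\|\nu\|_{L^\rho(Q)}\le\eps$. Note that $|\nu|\le k$. Put $W=\gamma^{1/2}v+i\gamma^{-1/2}v^*$ and $b=\bar\partial\ln\gamma^{1/2}$. Since $\bar\partial v^*=i\sigma\bar\partial v$,
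\[
\bar\partial W=\frac{\gamma-\sigma}{\gamma^{1/2}}\,\bar\partial v+b\bar W,\qquad\partial W=\frac{\gamma+\sigma}{\gamma^{1/2}}\,\partial v+\bar b\,\bar W .
\]
Hence $|\bar\partial W|\le|\nu||\partial W|+2|b||W|$. We can therefore write $\bar\partial W=\mu\partial W+cW$ with $|\mu|\le|\nu|1_Q$ and $|c|\le2|b|1_Q$. Let $s$ solve $\bar\partial s=\mu\partial s+c$ as above. Its supremum is bounded in terms of $\gamma$. The function $W$ is locally bounded, so $Z=e^{-s}W$ is in $H^1_{loc}(Q)$, and $\bar\partial Z=\mu\partial Z$. Thus $W=e^sH\circ\chi$, with $|\chi-z|\le C_0\|\mu\|_{L^\rho}\le\eps$. Since $|W|$ is comparable to $|v+iv^*|$, the lemma follows.
\end{proof}

Given $\delta_n\to0$ and functions $v_n$ on an open set, put $N_n=\ln(1/\delta_n)$. The \emph{growth function} of $(v_n)$ is
\[
\psi(x)=\lim_{r\to0}\limsup_{n\to\infty}N_n^{-1}\ln\|\nabla v_n\|_{L^2(B(x,r))}.
\]
It is upper semicontinuous. If $\psi<m$ on a compact set, then for large $n$ the $L^2$ norm of $\nabla v_n$ on a fixed neighborhood of that set is at most $\delta_n^{-m}$. Subharmonic functions are allowed to be identically $-\infty$.

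\begin{lemma}\label{lem-sub}
Let $(v_n)$ be solutions in an open set $O\subset\mR^2$ whose growth function satisfies $\psi<+\infty$. Then $\psi$ is subharmonic in $O$.
\end{lemma}

\begin{proof}
The function $\psi$ is the maximum of the growth functions of the real and imaginary parts. So we may assume that $v_n$ is real.

\medskip
\noindent\underline{Step 1.} Let $Q\Subset O$ be open and let $Z_n=v_n-c_n+iv_n^*$, where $c_n\in\mR$ and $v_n^*$ is a conjugate of $v_n$ in $Q$, as in Lemma~\ref{lem-sim}. Suppose that
\[
\Psi(x)=\lim_{r\to0}\limsup_{n\to\infty}N_n^{-1}\ln\sup_{B(x,r)}|Z_n|
\]
is bounded above. We claim that $\Psi$ is subharmonic in $Q$.

Fix $\bar B(x_0,r)\subset Q$ and a small $\eps$. Let $H_n$ be given by Lemma~\ref{lem-sim}. The functions $h_n(x)=\max_{|y|\le2\eps}N_n^{-1}\ln|H_n(x+y)|$ are subharmonic near $\bar B(x_0,r)$, and are uniformly bounded above there for large $n$. As $C_\eps$ does not depend on $n$,
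\[
\Psi(x)\le\limsup_{n\to\infty}h_n(x)\le\max_{\bar B(x,3\eps)}\Psi .
\]
By Fatou's lemma, $\Psi(x_0)$ is at most the mean of the right side over $x\in\partial B(x_0,r)$. Let $\eps\to0$. Since $\Psi$ is upper semicontinuous, we get the sub-mean value inequality.

\medskip
\noindent\underline{Step 2.} Suppose that $\varphi$ is smooth, that $\psi-\varphi$ has a finite local maximum at $x_0$, and that $\nabla\varphi(x_0)\ne0$. We claim that $\Delta\varphi(x_0)\ge0$.

We may assume that the maximum is $0$. Take local coordinates whose first coordinate is $\varphi$, and a small coordinate square $Q$ around $x_0$ with $\psi\le\varphi$ on $\bar Q$. Let $x_1$ lie on the side of $Q$ where $\varphi$ is smallest. Define $Z_n$ near $\bar Q$ as in Step 1, with $Z_n(x_1)=0$. The conjugate $v_n^*$ solves the equation with coefficient $1/\sigma$. Interior estimates thus give
\[
\operatorname{osc}_{B(y,r)}Z_n\le C\|\nabla v_n\|_{L^2(B(y,2r))}.
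\]
Each $x\in Q$ is joined to $x_1$ by a path in $\bar Q$ on which $\psi\le\varphi\le\varphi(x)$. Covering this path by finitely many small disks, we obtain $\Psi(x)\le\varphi(x)$. On the other hand, $\psi\le\Psi$ by Caccioppoli's inequality. So $\varphi$ touches the subharmonic function $\Psi$ from above at $x_0$, and the claim follows.

\medskip
\noindent\underline{Step 3.} We remove the condition on the gradient by a translation argument from the theory of viscosity solutions (cf.\ \cite{JL}). Let $Q\Subset O$ be a disk and let $\varphi$ be a harmonic polynomial with $\psi\le\varphi$ on $\partial Q$. It suffices to prove that $\psi\le\varphi$ in $Q$. Suppose not, and put $\varphi_\eps=\varphi-\eps|x|^2$. For a small $\eps>0$ and all small $y$, the maximum
\[
m(y)=\max_{x\in\bar Q}\big(\psi(x)-\varphi_\eps(x+y)\big)
\]
is attained at an interior point $x_y$. Since $\Delta\varphi_\eps<0$, Step 2 gives $\nabla\varphi_\eps(x_y+y)=0$. Hence
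\[
m(y')\ge\psi(x_y)-\varphi_\eps(x_y+y')\ge m(y)-C|y-y'|^2
\]
for all small $y,y'$. So $m$ is constant near $0$. Then $\varphi_\eps(x_0+y)\ge\psi(x_0)-m(y)=\varphi_\eps(x_0)$ for small $y$, where $x_0$ is the maximum point for $y=0$. Such a local minimum contradicts $\Delta\varphi_\eps<0$.
\end{proof}

We will also use the fact that a connected planar set with more than one point is non-thin at each point of its closure \cite[Theorem 3.8.3]{Ran}. Thus
\begin{equation}\label{thin}
\text{if a subharmonic function is $\le m$ on a connected open set, it is $\le m$ on its closure,}
\end{equation}
the closure being taken in the domain of the function.

\subsection{The optimal exponent for the Cauchy problem}

\begin{lemma}\label{lem-Holder}
Assume \eqref{model}, with $\sigma$ Lipschitz if $d\ge3$. For $0<s<s'<1$ there is $C$ such that, for all $p\in V_2$ and $q\in V_3$,
\[
\|p\|_{H^1(S_s)}\le C\|\cB p\|^{1-s'}\|p\|^{s'},\qquad\|q\|_{H^1(S\setminus S_{s'})}\le C\|\cB^*q\|^{s}\|q\|^{1-s}.
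\]
\end{lemma}

\begin{proof}
The inversion $x\mapsto Rx/|x|^2$ exchanges $V_2$ and $V_3$, changes $h$ into $1-h$, and preserves the hypotheses on $\sigma$. So it is enough to prove the first inequality.

\medskip
\noindent\underline{Case 1:} $d=2$. If the inequality fails, there are $p_n\in V_2$ and $\delta_n>0$ with
\[
\|p_n\|=1,\qquad\|\cB p_n\|\le\delta_n,\qquad\|p_n\|_{H^1(S_s)}\ge n\delta_n^{1-s'}.
\]
In particular $\delta_n\to0$. Let $v_n$ be given by \eqref{correct} with $g=0$. Its growth function satisfies $\psi\le0$ in $B_R$ and $\psi\le-1$ in $B_1$. By Lemma~\ref{lem-sub}, \eqref{thin} and the maximum principle, $\psi\le h-1$ in $S\cup\partial B_1$. Hence $\|\nabla v_n\|_{L^2(S_s)}\le\delta_n^{1-s'}$ for large $n$. By \eqref{correct} and Poincar\'e's inequality, $\|p_n\|_{H^1(S_s)}\le C\delta_n^{1-s'}$. This is a contradiction.

\medskip
\noindent\underline{Case 2:} $d\ge3$. We use a standard Carleman estimate with a slightly convexified logarithmic weight. Let $v$ be given by \eqref{correct} with $g=0$, and write $y=\ln|x|$ and $L=\ln R$. Then $v\in H^2_{loc}$, and $|Pv|\le C|\nabla v|$ for $-1<y<L$, where $P=\partial_y^2+\Delta_{\mathbb S^{d-1}}$.

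Let $\varphi(y)=-y+\eps y^2$ on $I=(-\eps,L)$, with $\eps$ so small that $\varphi'\le-1/2$. For $k\ge1$, the symmetric and antisymmetric parts of $e^{k\varphi}Pe^{-k\varphi}$ are
\[
P_1=P+k^2\varphi'^2,\qquad P_2=-2k\varphi'\partial_y-k\varphi'',\qquad\text{and}\qquad[P_1,P_2]=8\eps k(-\partial_y^2+k^2\varphi'^2).
\]
Let $W$ have compact support in $I\times\mathbb S^{d-1}$. In the $L^2$ norm of the cylinder, we get
\[
\|(P_1+P_2)W\|_2^2\ge\|P_1W\|_2^2+2\eps k^3\|W\|_2^2,\qquad\|\nabla W\|_2^2\le\|P_1W\|_2\|W\|_2+Ck^2\|W\|_2^2 .
\]
With $W=e^{k\varphi}V$, this gives $k^3\|e^{k\varphi}V\|_2^2+k\|e^{k\varphi}\nabla V\|_2^2\le C_\eps\|e^{k\varphi}PV\|_2^2$. Take $V=\zeta(y)v$, where $\zeta\in C^\infty_c(I)$ equals $1$ on $[0,L-\eps]$. For $k\ge k_0$ the first order term is absorbed. Since $\varphi$ is decreasing, we obtain
\[
\|v\|_{H^1(S_s)}\le C\big(e^{k\alpha_1}\|\cB p\|+e^{-k\alpha_2}\|p\|\big),\qquad\alpha_1=\varphi(-\eps)-\varphi(sL),\quad\alpha_2=\varphi(sL)-\varphi(L-\eps).
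\]
As $\eps\to0$, $\alpha_1/(\alpha_1+\alpha_2)\to s$. Fix $\eps$ such that this ratio is less than $s'$. Choose $k$ by $e^{(k-k_0)(\alpha_1+\alpha_2)}=\|p\|/\|\cB p\|$, or let $k\to\infty$ if $\cB p=0$. The conclusion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

Let $\tau^*$ be the supremum of the $t\in[0,1]$ such that $K(\delta,f)=O(\delta^t)$. By \eqref{formula}, $E_\delta+\delta$ is comparable to $\delta^{-1}K(\delta,f)^2+\delta$. So the left side of \eqref{rate} is $1-2\tau^*$. We prove that $\tau^*=\tau(f)$, working in the model \eqref{model}.

\medskip
\noindent\underline{Step 1:} $\tau(f)\ge\tau^*$. We follow the dyadic argument of \cite[Lemma 2.4]{Ng}. Suppose that $K(\delta,f)=O(\delta^t)$, and let $0<s<s'<t$. Let $p_n$ be the minimizer in \eqref{def-K} for $\delta=2^{-n}$. Then $\|\cB p_n-w_f\|\le C2^{-nt}$ and $\|p_n\|\le C2^{n(1-t)}$. By Lemma~\ref{lem-Holder},
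\[
\|p_{n+1}-p_n\|_{H^1(S_s)}\le C2^{-n(t-s')}.
\]
Hence $(p_n)$ converges in $H^1(S_s)$. Since $\cB p_n\to w_f$, the limit solves \eqref{Cauchy} in $S_s$.

\medskip
\noindent\underline{Step 2:} $\tau(f)\le\tau^*$. Let $w$ solve \eqref{Cauchy} in $S_t$, and let $0<s<s'<s''<t$. Cutting $w$ off, we get $p\in V_2$ with $p=w$ in $S_{s''}$. The functional $q\mapsto(p,q)+\langle f,q\rangle$ vanishes on those $q\in V_3$ which are supported in $\{h<s''\}$. By a second cutoff and Lemma~\ref{lem-Holder},
\[
|\langle f,q\rangle|\le\|p\|\,\|\cB^*q\|+C\|q\|_{H^1(S\setminus S_{s'})}\le C\delta^s\|q\|_\delta\qquad\text{for all }q\in V_3.
\]
By \eqref{K-dual}, $K(\delta,f)\le C\delta^s$. This proves \eqref{rate}.

\medskip
\noindent\underline{Step 3:} The last assertion. Outside $\Omega_2$ we have $u_\delta=U-q$, with $U$ bounded in $H^1(\Omega)$. Suppose that $E_\delta\ge1$. By \eqref{apriori} and \eqref{system}, $\|q\|_\delta\le C(E_\delta/\delta)^{1/2}$. Let $1/2<s<s'<t<1$, and let $\zeta$ be a smooth function of $h$ which vanishes for $h\le s'$ and equals $1$ for $h\ge t$. Lemma~\ref{lem-Holder} gives $\|\zeta q\|\le C\delta^{s-1/2}E_\delta^{1/2}$. Thus $\zeta q/\sqrt{E_\delta}\to0$ in $V_3$, and the assertion follows. \qed

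\subsection{Proof of Proposition~\ref{pro1}}

Use the coordinates $y=\ln(|x|/r_2)\in(0,L)$ and $\xi\in\mathbb S^2$, with azimuthal angle $\vartheta$. Put $y_j=\ln(\rho_j/r_2)$. Define $A$ in $S$ by
\[
\|v\|^2=\int_0^L\!\!\int_{\mathbb S^2}\Big(|\partial_yv|^2+b_1(y)|\nabla_\xi v|^2+b_2(y)|\partial_\vartheta v|^2\Big)\,d\xi\,dy,
\]
where $b_1>0$ and $b_2\ge0$ are smooth. Any medium in $S$ extends to a doubly complementary one, by means of Kelvin transforms \cite[Section 5]{Ng}. Let $k_1=\sqrt{b_1}$, $k_2=\sqrt{b_1+b_2}$ and
\[
\theta_j=\int_0^{y_j}k_j\Big/\int_0^Lk_j\qquad(j=1,2).
\]
Choose $b_1$ large on $(0,y_1)$, so that $\theta_1>1/2$. Then choose $b_2$ large on $(y_2,L)$, so that $\theta_2<1/2$.

Let $Y_\ell$ be the spherical harmonic $Y_\ell^m$, with $m=0$ if $j=1$ and $m=\ell$ if $j=2$. Let $z_\ell$ solve
\[
z''=\big(b_1\ell(\ell+1)+b_2m^2\big)z,\qquad z(L)=0,\quad z'(L)=-1 .
\]
Then $\|z_\ell Y_\ell\|^2=z_\ell(0)|z'_\ell(0)|$. The Liouville--Green approximation \cite[Chapter 6]{Olver} gives, for fixed $y<L$,
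\[
\ell^{-1}\ln z_\ell(y)\to\int_y^Lk_j,\qquad\ell^{-1}\ln\|z_\ell Y_\ell\|\to\int_0^Lk_j .
\]
For $p\in V_2$ we have $(z_\ell Y_\ell,p)=-\int_{\mathbb S^2}Y_\ell\,\bar p(L,\cdot)$. So $\|\cB^*(z_\ell Y_\ell)\|$ is comparable to $\ell^{-1/2}$.

The operator $\cB\cB^*$ preserves each angular mode and is the identity on $H^1_0(S)$. Within the mode $Y_\ell$ of $V_3$, the orthogonal complement of $H^1_0(S)$ is spanned by $e_\ell=z_\ell Y_\ell/\|z_\ell Y_\ell\|$. Hence $\cB\cB^*e_\ell=\lambda_\ell^2e_\ell$, where $\lambda_\ell=\|\cB^*e_\ell\|=\exp\big(-\ell\int_0^Lk_j+o(\ell)\big)$. For the density $\sum g_\ell Y_\ell$ on $\{y=y_j\}$, \eqref{K-dual} now gives
\[
K(\delta,f)^2=\sum_\ell\frac{\delta^2}{\delta^2+\lambda_\ell^2}\,|g_\ell|^2\lambda_\ell^{2\theta_j+o(1)}+O(\delta^2),
\]
where $o(1)\to0$ as $\ell\to\infty$. For $j=1$, this is $O(\delta^{2\theta})$ for every $\theta<\theta_1$, so $E_\delta\to0$. For $j=2$, take $g_\ell=1/(\ell+1)$ and keep the first term with $\lambda_\ell\le\delta$. We get $K(\delta,f)\ge\delta^{\theta_2+o(1)}$, so $E_\delta\to\infty$.

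Suppose that a collar $O$ as in the statement exists. The second source is compatible in $B_{\rho_2}\setminus\bar B_{r_2}$, so $\bar O\not\subset B_{\rho_2}$. Hence a path in $O\cup\bar\Omega_2$ starting in $\Omega_2$ reaches $\partial B_{\rho_1}$, first at a point $x_0$. Take an axisymmetric $L^2$ density on $\partial B_{\rho_1}$ which is not smooth on any open subset. Its power is bounded, so \eqref{Cauchy} has a solution $w$ in $O$. By unique continuation, $w=0$ near $x_0$ on the inner side of the sphere. On the outer side, $w$ solves the homogeneous equation with zero Dirichlet data, so it is smooth up to the sphere near $x_0$. The density is the conormal derivative of $w$, and hence is smooth near $x_0$. This is a contradiction. \qed

\section{Blow up along the full limit. Proof of Theorem~\ref{thm3}}

\subsection{Preliminaries}\label{sect-pre3}

From now on, $d=2$. In the model \eqref{model}, $\omega_2$ and $\omega_3$ are harmonic. Map the exterior of $D$ conformally onto the exterior of the unit disk. By Carath\'eodory's theorem, the map is a homeomorphism up to the boundary. By reflection and Hopf's lemma, $\omega_2/\omega_3$ then extends to $\partial D$ as a positive continuous function. Set
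\[
t_D=\frac1{1+\kappa(D)},\qquad\phi_t=t\omega_2-(1-t)\omega_3\ \text{ in }S\setminus\bar D,\qquad\phi_t=0\ \text{ on }\bar D .
\]
If $t>t_D$, then $\phi_t>0$ outside $\bar D$ near all of $\partial D$. If $t<t_D$, then $\phi_t<0$ outside $\bar D$ near some point of $\partial D$. The two lemmas below correspond to these two situations.

\begin{lemma}\label{lem-plus}
Let $0<t\le1$ and $\beta>0$. Assume that $\phi_t>\beta$ on a Jordan curve in $S$ which bounds a domain $W$ with $\bar D\subset W\subset S$. Then, for all sources $g$ supported in $\bar D$ and all $0<\delta<1$,
\[
\|\cG g\|_{H^1(\Omega\setminus\Omega_3)}\le C\delta^\beta\big(\|g\|_{H^{-1}}+\delta^{-t}K(\delta,g)\big).
\]
Such a curve and such a $\beta$ exist whenever $t>t_D$.
\end{lemma}

\begin{proof}
For the last assertion, take a curve close to $\partial D$. For the estimate, consider any sequences $\delta_n\to0$ and $g_n$ with $\|g_n\|_{H^{-1}}\le1$ and $K(\delta_n,g_n)\le\delta_n^t$. It suffices to show that $\|\cG g_n\|_{H^1(\Omega\setminus\Omega_3)}=O(\delta_n^\beta)$.

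We work in the model \eqref{model}. By the maximum principle, $\phi_t>0$ in $W\setminus\bar D$. Hence $\phi_t$ is subharmonic in $S$. Apply \eqref{correct} to the minimizer in \eqref{def-K}. We obtain $v_n$ with
\[
\dive(\sigma\nabla v_n)=g_n\ \text{ in }B_R,\qquad\|v_n\|_{H^1(B_1)}\le C\delta_n^t,\qquad\|v_n\|_{H^1(B_R)}\le C\delta_n^{t-1}.
\]
Its growth function $\psi$ is subharmonic in $B_R\setminus\bar D$. It satisfies $\psi\le1-t$, and $\psi\le-t$ on $\bar B_1$ by \eqref{thin}.

Let $z_n\in H^1_0(B_R)$ solve $\dive(\sigma\nabla z_n)=g_n$. The growth function $\tilde\psi$ of $v_n-z_n$ is subharmonic in all of $B_R$. Since $(z_n)$ is bounded in $H^1$, the positive parts $\psi^+$ and $\tilde\psi^+$ agree outside $\bar D$. Given $\eta>0$, let $W_\eta$ be a neighborhood of $\bar D$ in which $0\le\phi_t<\eta$. Define
\[
\Theta=\max(\psi+\phi_t,\eta)\ \text{ in }S\setminus\bar D,\qquad\Theta=\max(\tilde\psi^++\phi_t,\eta)\ \text{ in }W_\eta .
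\]
The two formulas agree on the overlap, since both give $\eta$ where $\psi<0$. So $\Theta$ is subharmonic in $S$. As $\phi_t=t$ on $\Gamma_2$ and $\phi_t=t-1$ on $\Gamma_3$, the upper limit of $\Theta$ on $\partial S$ is at most $\eta$. Hence $\Theta\le\eta$. Letting $\eta\to0$, we get
\[
\psi\le-\phi_t\quad\text{in }S\setminus\bar D .
\]

Let $Y\Subset S\setminus\bar D$ be a smooth connected neighborhood of $\partial W$ with $\phi_t>\beta$ on $\bar Y$. Then $\|\nabla v_n\|_{L^2(Y)}\le\delta_n^\beta$ for large $n$. Take $\zeta\in C^\infty_c(W)$ with $\zeta=1$ on $W\setminus Y$, and let $c_n$ be the mean of $v_n$ on $Y$. Let $e$ be any solution in $S$. Test the equation of $v_n$ with $\zeta e$, and that of $e$ with $\zeta(v_n-c_n)$. This gives
\[
|\langle g_n,\zeta e\rangle|=\Big|\int_Y\sigma\big((v_n-c_n)\nabla\bar e-\bar e\,\nabla v_n\big)\cdot\nabla\zeta\Big|\le C\delta_n^\beta\|e\|_{H^1(Y)} .
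\]
Choose $e=\cG f'$, transported to the model, where $f'$ vanishes in $\Omega_3$ and $\|f'\|_{H^{-1}}\le1$. By the invariance of the energy and the local boundedness of solutions, $\|e\|_{H^1(Y)}\le C$. By symmetry, $|\langle f',\cG g_n\rangle|=|\langle g_n,\cG f'\rangle|\le C\delta_n^\beta$. Taking the supremum over $f'$ completes the proof.
\end{proof}

\begin{lemma}\label{lem-minus}
Let $0<t<t_D$, $\delta_n\to0$, and $q_n\in V_3$ with $\|q_n\|_{\delta_n}\le C\delta_n^{-t}$. If $(q_n)$ or $(\nabla q_n)$ is bounded in $L^2(D)$, then $q_n\to0$ in $H^1_{loc}(D)$.
\end{lemma}

\begin{proof}
In the model \eqref{model}, extend $q_n$ by zero to $O=B_{2R}\setminus\bar B_1$. The norm of $\dive(\sigma\nabla q_n)$ in $H^{-1}(O)$ is at most $C\|\cB^*q_n\|\le C\delta_n^{1-t}$. So there are solutions $v_n$ in $O$ with $\|v_n-q_n\|_{H^1(O)}\le C\delta_n^{1-t}$.

Their growth function satisfies $\psi\le t$ in $O$ and $\psi\le t-1$ for $|x|>R$. Moreover, $(\nabla v_n)$ is bounded in $L^2_{loc}(D)$, either directly or by Caccioppoli's inequality in the original coordinates. Hence $\psi\le0$ in $D$. By \eqref{thin}, $\psi\le t-1$ on $\Gamma_3$ and $\psi\le0$ on $\bar D$. The maximum principle in $S\setminus\bar D$ now gives $\psi\le\phi_t$ in $S$.

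Since $t<t_D$, there is a disk $Q\subset S$ centered on $\partial D$ with $\phi_t<0$ in $Q\setminus\bar D$. Thus $\psi\le0$ and $\psi\not\equiv0$ in $Q$. By the strong maximum principle, $\psi<0$ in $Q$. By the same principle, $\psi<0$ in $D$. Every component of $\{\phi_t<0\}$ reaches $\Gamma_3$. Therefore $D$ and $B_{2R}\setminus\bar B_R$ lie in the same component of the open set $\{\psi<0\}$. On this component $\nabla v_n\to0$ in $L^2_{loc}$, and $v_n\to0$ in $L^2(B_{2R}\setminus B_R)$. By Poincar\'e's inequality, $v_n\to0$ in $H^1_{loc}(D)$. The same is then true of $q_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}

Note that $1-2t_D=(\kappa(D)-1)/(\kappa(D)+1)$.

\medskip
\noindent\underline{Step 1:} Proof of \eqref{liminf}. Let $t_D<t<1$. Since $f$ is radiating, Lemma~\ref{lem-plus} gives $\delta^{-t}K(\delta,f)\to\infty$. By \eqref{formula}, $E_\delta\ge\delta^{2t-1}$ for small $\delta$. Let $t$ decrease to $t_D$.

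\medskip
\noindent\underline{Step 2:} Generic equality. For $0<t<t_D$ and $k\ge1$, the set
\[
\mathcal O_{t,k}=\big\{f\in L^2(D);\ K(\delta,f)<\delta^t\text{ for some }\delta<1/k\big\}
\]
is open. We show that it is dense. Given $f\in L^2(D)$, let $q_\delta\in V_3$ solve
\[
\int_Dq_\delta\,\bar q+\delta^{2t}(q_\delta,q)_\delta=\int_Df\bar q\qquad\text{for all }q\in V_3 .
\]
Then $\|q_\delta\|_{L^2(D)}^2+\delta^{2t}\|q_\delta\|_\delta^2=\int_Df\bar q_\delta$, so both terms on the left are bounded. By Lemma~\ref{lem-minus}, $q_\delta\to0$ weakly in $L^2(D)$. Hence both terms tend to $0$. Put $f_\delta=f-q_\delta1_D$. Then $f_\delta\to f$ in $L^2(D)$. Also $\langle f_\delta,q\rangle=\delta^{2t}(q_\delta,q)_\delta$, so by \eqref{K-dual}
\[
\delta^{-t}K(\delta,f_\delta)=\delta^t\|q_\delta\|_\delta\to0 .
\]
Thus $\mathcal O_{t,k}$ is dense.

The non-radiating sources form a closed subspace of $L^2(D)$. It is proper, since $\cG1_D<0$ in $\Omega$. Intersect its complement with the sets $\mathcal O_{t,k}$, for all $k$ and all rational $t\in(0,t_D)$. The result is residual. For $f$ in this set and each such $t$, \eqref{formula} gives $E_\delta\le C\delta^{2t-1}$ along a sequence $\delta\to0$. Hence equality holds in \eqref{liminf}. \qed

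\section{Cloaking an object of finite size. Proof of Theorem~\ref{thm4}}

Let $f$ vanish in $\Omega_3$, with $\|f\|_{H^{-1}}=1$. Write $u=u^c_\delta$, and let $u_1,U,p,q$ be associated with $u$ as in Section 2. Set
\[
P=1_D(a-A)\nabla u,\qquad g=-\dive P,\qquad M=\|u\|_{H^1(\Omega)} .
\]
Then $\dive(s_\delta A\nabla u)=f+g$ and $w_f=0$. By \eqref{system},
\begin{equation}\label{obj1}
\|U-\cG f-\cG g\|_{H^1(\Omega)}\le C\delta M,\qquad K(\delta,g)\le C\delta M,\qquad\|q\|_\delta\le CM .
\end{equation}
Estimate \eqref{apriori}, applied to $A_c$, gives
\begin{equation}\label{obj2}
\delta M\le C,\qquad\delta M^2\le C\big(1+\|U\|_{H^1(\Omega\setminus\Omega_3)}\big).
\end{equation}

\noindent\underline{Step 1:} Proof of iii). Since $\phi_1=\omega_2$, Lemma~\ref{lem-plus} applies with $t=1$ and some $\beta\in(1/2,1)$. As $\|g\|_{H^{-1}}\le CM$, \eqref{obj1} yields
\[
\|U-\cG f\|_{H^1(\Omega\setminus\Omega_3)}\le C\delta^\beta M .
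\]
By \eqref{obj2}, $\delta M^2\le C(1+\delta^\beta M)$, so that $M\le C\delta^{-1/2}$. The object is thus cloaked with exponent $\beta-1/2$.

\medskip
\noindent\underline{Step 2:} For definite contrast, we claim that
\begin{equation}\label{obj3}
\|U\|_{H^1(\Omega)}+\|\nabla u\|_{L^2(D)}\le C,\qquad M\le C\delta^{-1/2}.
\end{equation}
Put $X^2=\int_\Omega\hat A\nabla U\cdot\nabla\bar U$. Test the equation of $u$ with $u$, use \eqref{form}, and take real parts:
\[
X^2+\int_D(a-A)^{-1}P\cdot\bar P=2\operatorname{Re}(p,q)-\operatorname{Re}\langle f,U\rangle .
\]
By \eqref{obj1} and \eqref{obj2}, $|(p,q)|\le\|p\|\,\|\cB^*q\|\le C\delta M^2\le C(1+X)$. Therefore
\begin{equation}\label{obj4}
\Big|X^2+\int_D(a-A)^{-1}P\cdot\bar P\Big|\le C(1+X).
\end{equation}
If $a-A\ge cI$, this bounds $X$ and $\|P\|_{L^2}$.

If $A-a\ge cI$, put $Z^2=\int_DA^{-1}P\cdot\bar P$. Since $a$ is uniformly elliptic, $(A-a)^{-1}\ge(1+c')A^{-1}$ for some $c'>0$. Moreover, $\int_\Omega\hat A\nabla\cG g\cdot\nabla\overline{\cG g}\le Z^2$, so $X\le Z+C$ by \eqref{obj1} and \eqref{obj2}. Now \eqref{obj4} gives
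\[
(1+c')Z^2\le(Z+C)^2+C(1+Z).
\]
Again $X$ and $\|P\|_{L^2}$ are bounded. In both cases \eqref{obj3} follows, using \eqref{obj2} for the bound on $M$.

\medskip
\noindent\underline{Step 3:} Proof of i). Here $t_D<1/2$. By \eqref{obj1} and \eqref{obj3}, $\|g\|_{H^{-1}}+\delta^{-1/2}K(\delta,g)\le C$. Lemma~\ref{lem-plus} with $t=1/2$, together with \eqref{obj1}, gives
\[
\|u-\cG f\|_{H^1(\Omega\setminus\Omega_3)}\le C\big(\delta^\beta+\delta^{1/2}\big).
\]

\medskip
\noindent\underline{Step 4:} Proof of ii). Here $t_D>1/2$. By \eqref{obj1} and \eqref{obj3}, $\|q\|_\delta\le C\delta^{-1/2}$, and $\nabla q=\nabla U-\nabla u$ is bounded in $L^2(D)$. Lemma~\ref{lem-minus} with $t=1/2$ shows that $\nabla q\to0$ weakly in $L^2(D)$. Since $P=1_D(a-A)(\nabla U-\nabla q)$, the first estimate in \eqref{obj1} gives
\[
U=\cG_cf+\cG_c\dive\big(1_D(a-A)\nabla q\big)+O(\delta^{1/2})\quad\text{in }H^1_0(\Omega).
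\]
The middle term tends to $0$ weakly in $H^1_0(\Omega)$, hence strongly in $L^2(\Omega)$. It solves the homogeneous equation outside $\bar D$. By Caccioppoli's inequality, it tends to $0$ in $H^1(\Omega\setminus\Omega_3)$. So $u\to\cG_cf$ in that space.

Finally, let $v=\cG f$ and $v_c=\cG_cf$. Then
\[
\langle f,v_c-v\rangle=\int_\Omega\hat A\nabla(v-v_c)\cdot\nabla(\bar v-\bar v_c)+\int_D(a-A)\nabla v_c\cdot\nabla\bar v_c .
\]
If $v=v_c$ outside $\Omega_3$, the left side vanishes. When $a-A\ge cI$, this forces $v=v_c$ in $\Omega$ and $\nabla v=0$ in $D$. When $A-a\ge cI$, exchange the roles of the two media. \qed

\begin{remark}\label{rem-ex}
Here are three examples. The last two concern the structure of \cite{MN}, in which $A=\hat A=I$ and $\Omega_j=B_{r_j}$. We write $r_*=\sqrt{r_2r_3}$.
\begin{enumerate}
\item Let $A$ be arbitrary and let $h(x_0)<1/2$. When $\bar D$ shrinks to $x_0$, $\omega_2\to1-h$ locally uniformly away from $x_0$, because points are polar. So $\omega_2>1/2$ on a fixed small circle around $x_0$ once $D$ is small enough. Then Theorem~\ref{thm4}~iii) applies. Since $\omega_2+\omega_3\le1$, the maximum principle also gives $\kappa(D)>1$.

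\item Let $D\subset B_{r_*}$ be a disk tangent to $\partial B_{r_*}$, with $\bar D\subset S$. By the maximum principle, $\omega_2-\omega_3\le1-2h$ in $S\setminus D$, with equality at the point of tangency. At that point $\partial_r\omega_2<\partial_r\omega_3$, so $\kappa(D)<1$. The normal derivatives depend continuously on the position of $D$. Hence $\kappa(D)<1$ still holds after a small translation which places $\bar D$ inside $B_{r_*}$.

\item Let $r_2<\rho_1<\rho_2<r_3$ be arbitrary and let $D=\{re^{i\theta};\ \rho_1<r<\rho_2,\ |\theta|<\pi-\eps\}$. As $\eps\to0$, we have $\omega_2\to0$ and $\omega_3\to\ln(r/\rho_2)/\ln(r_3/\rho_2)$ for $r>\rho_2$. The normal derivatives at the point $(\rho_2,0)$ converge as well. Hence $\kappa(D)\to0$, however close $\rho_2$ is to $r_2$.
\end{enumerate}
\end{remark}

\end{document}
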